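\documentclass{amsart}
\usepackage[a4paper, total={6in, 9.5in]}{geometry}
\usepackage{mathtools, amsmath, amsthm, amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
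\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}

\title{A formula for the mapping spaces in a pushout of $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the mapping spaces in an arbitrary pushout of $\infty$-categories, answering a question of Haine, Ramzi and Steinebrunner. Each mapping space is filtered by word length, and every step of the filtration is a cobase change of an explicit coend of pushout products. No hypothesis is placed on the two functors, and the result holds for categories enriched in any presentably monoidal $\infty$-category, in particular for $(\infty,n)$-categories. We deduce a normal form theorem for unitary amalgams of $\infty$-categories, a description of their spaces of objects, and criteria for the nerve to preserve a pushout of ordinary categories. The underlying construction also applies to pushouts of $\infty$-operads.
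\end{abstract}

\maketitle

\section{Introduction}

Many constructions with $\infty$-categories are pushouts. Adjoining a morphism, imposing a relation, inverting a class of maps and gluing along a subcategory all lead to a cocartesian square
\begin{equation}\label{eq:square}
\begin{tikzcd}
A \arrow[r, "g"] \arrow[d, "f"'] & C \arrow[d] \\
B \arrow[r] & P.
\end{tikzcd}
\end{equation}
Every object of $P$ comes from $B$ or from $C$, so the problem of describing $P$ is that of describing its mapping spaces. In terms of complete Segal spaces, $P$ is obtained by forming a pushout of simplicial spaces, forcing the Segal condition and then completing, and this procedure says little about the result.

For groups there is a classical answer. If $f$ and $g$ are injective, every element of the amalgamated product is represented by a reduced word, whose letters are taken alternately from $B$ and $C$. Under suitable hypotheses this extends to rings~\cite{Cohn}, semigroups~\cite{Howie} and categories~\cite{MS}. For general functors of $\infty$-categories, however, it makes no sense to discard the words having a letter in $A$. A morphism of $B$ has a whole space of lifts to $A$, and all of these spaces contribute to the homotopy type of the mapping spaces of $P$.

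Two cases have recently been settled. W\"arn~\cite{Warn} described the path spaces of a pushout of $\infty$-groupoids as sequential colimits, by means of his zigzag construction. Haine, Ramzi and Steinebrunner~\cite{HRS} computed all the mapping spaces of $P$ when $f$ is fully faithful, using the necklace formula for Segalification of Barkan and Steinebrunner~\cite{BS}. Their work generalizes the theorem of Hackney, Ozornova, Riehl and Rovelli on Dwyer maps~\cite{HORR}, which has also been approached through rewriting by Henry~\cite{Henry}. Pushouts along fully faithful enriched functors are studied by Gepner and Heine~\cite{GHe}. In \cite[Section~0.1]{HRS}, the authors ask whether their approach and that of W\"arn can be combined to compute general pushouts of $\infty$-categories.

We answer this question. Let $x$ and $y$ be objects of the disjoint union of $B$ and $C$. Let $K_0,K_1,K_2,\ldots$ be the sequence that alternates between $B$ and $C$ and starts with the one containing $x$. We call an integer $n\geq 0$ \emph{admissible} if $K_n$ is the one containing $y$; this fixes the parity of $n$. Omitting $f$ and $g$ from the notation for objects, we write
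$$
\eta_i\colon A(a_i,a_{i+1})\longrightarrow K_i(a_i,a_{i+1})
$$
for the map induced by $f$ or $g$. For admissible $n\geq 1$, consider the map of spaces
\begin{equation}\label{eq:wn}
w_n(x,y)=\int^{a_1,\ldots,a_n\in A} K_0(x,a_1)\times(\eta_1\pp\cdots\pp\eta_{n-1})\times K_n(a_n,y),
\end{equation}
where $\pp$ is the pushout product and the empty pushout product is $\emptyset\to *$. The target of $w_n(x,y)$ is the space of alternating words $x\to a_1\to\cdots\to a_n\to y$. Its source is glued from the spaces of words in which some of the inner letters have been lifted to $A$. Our main result is the following (see Theorem~\ref{thm:filtration} and Proposition~\ref{pr:coend}):

\begin{thm}\label{thm:main}
For every pushout \eqref{eq:square} of $\infty$-categories and all $x$ and $y$ as above, there is a sequence of spaces $F_n(x,y)$, indexed by the admissible integers, such that:
\begin{itemize}
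\item[{\rm (i)}] The mapping space $P(x,y)$ is the colimit of the $F_n(x,y)$.
\item[{\rm (ii)}] If $0$ is admissible, then $F_0(x,y)=K_0(x,y)$.
\item[{\rm (iii)}] For $n\geq 1$, the map $F_{n-2}(x,y)\to F_n(x,y)$ is a cobase change of $w_n(x,y)$, where $F_{-1}(x,y)=\emptyset$.
\item[{\rm (iv)}] The resulting map from the target of $w_n(x,y)$ to $P(x,y)$ sends a word to its composite.
\end{itemize}
Moreover, the analogues of {\rm (i)}--{\rm (iii)} hold for $\infty$-categories enriched in any presentably monoidal $\infty$-category.
\end{thm}

If $f$ is fully faithful, the sequence is constant from $n=2$ on and we recover the formulas of~\cite{HRS}, without using necklaces. For $\infty$-groupoids we recover the construction of~\cite{Warn}. The theorem also has consequences for amalgams that belong to neither case. The notions of unitary and flat functor used below are introduced in Definitions~\ref{df:unitary} and~\ref{df:flat}.

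\begin{thm}\label{thm:amalgams}
Consider a pushout \eqref{eq:square} of $\infty$-categories.
\begin{itemize}
\item[{\rm (i)}] If $f$ and $g$ are unitary, then each mapping space of $P$ is a disjoint union of spaces of reduced words. The functors $B\to P$ and $C\to P$ are faithful.
\item[{\rm (ii)}] If in addition $A$ is idempotent complete, then the space of objects of $P$ is the pushout of the spaces of objects of $B$ and $C$ under that of $A$.
\item[{\rm (iii)}] If $f$ and $g$ are flat, then $B\to P$ and $C\to P$ are faithful. If moreover $B$ and $C$ have $k$-truncated mapping spaces for some $k\geq 0$, then so does $P$.
\end{itemize}
\end{thm}

The proof of Theorem~\ref{thm:main} starts from the observation, used in \cite{MW} and \cite{HRS}, that passing to presheaves turns \eqref{eq:square} into a pullback. We build the representable presheaves on $P$ inside this pullback by an alternating sequence of pushouts. This sequence is modelled on W\"arn's construction, and its convergence is an argument of the kind systematized by Kelly~\cite{Kelly}. We then identify its layers, using that restriction of presheaves preserves colimits. Filtrations by pushout products are familiar from the study of cell attachments to monoids and to enriched categories~\cite{SS,BM}.

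\bigskip
\noindent\textbf{Organization of the paper.}
Section~2 collects what we need about presheaves and pushout products. In Section~3 we define the zigzag of an object in a lax pullback and prove that it converges. Section~4 identifies the layers and proves Theorem~\ref{thm:main}. In Section~5 we compare the result with the known cases and with classical amalgams, and prove Theorem~\ref{thm:amalgams}. Section~6 treats pushouts of $\infty$-operads.

\section{Preliminaries}

We use the language of $\infty$-categories of \cite{HTT,HA}. All limits, colimits and coends are meant in the $\infty$-categorical sense, and the $\infty$-categories in \eqref{eq:square} are small.

\subsection{Spaces and faithful functors}
We write $\cS$ for the $\infty$-category of spaces and $A^\simeq$ for the space of objects of an $\infty$-category $A$. A monomorphism of spaces is a map of the form $X\to X\amalg R$, and we call $R$ its \emph{complement}. A cobase change of a monomorphism is a monomorphism with the same complement. Monomorphisms, and also $k$-truncated spaces for $k\geq 0$, are closed under coproducts and filtered colimits.

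A functor $f\colon A\to B$ is \emph{faithful} if it induces monomorphisms on all mapping spaces. In that case, given objects $a,a'$ of $A$, we say that a morphism $fa\to fa'$ \emph{lies in $A$} if it belongs to the image of $A(a,a')$.

\subsection{Presheaves}
Let $\cV$ be a presentably monoidal $\infty$-category. By a $\cV$-category we mean a $\cV$-enriched $\infty$-category in the sense of \cite{GH}. For a small $\cV$-category $A$, let $\PSh(A)$ be the $\infty$-category of enriched presheaves on $A$. We use the following properties, for which we refer to Hinich~\cite{Hin1,Hin2}, Heine~\cite{Heine} and Ben-Moshe~\cite{BMo}.

\begin{thm}\label{th:presheaves}
Let $f\colon A\to B$ be a functor of small $\cV$-categories.
\begin{itemize}
\item[{\rm (i)}] $\PSh(A)$ is a presentable $\cV$-module, and evaluation at each object of $A$ preserves colimits. For each object $a$ there is a representable presheaf $h_a$ with values $h_a(a')=A(a',a)$.
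\item[{\rm (ii)}] The restriction $f^*\colon\PSh(B)\to\PSh(A)$ preserves colimits and has a left adjoint $f_!$. We have $f_!h_a\simeq h_{fa}$, and the unit $h_a\to f^*h_{fa}$ is the action of $f$ on mapping objects. If $f$ is fully faithful, the unit $\id\to f^*f_!$ is an equivalence.
\item[{\rm (iii)}] For every presentable $\cV$-module $\mathcal{M}$, the Yoneda embedding identifies the space of colimit-preserving $\cV$-linear functors $\PSh(A)\to\mathcal{M}$ with the space of $\cV$-functors $A\to\mathcal{M}$, naturally in $A$ and $\mathcal{M}$.
\end{itemize}
\end{thm}

\begin{cor}\label{co:pullback}
For a pushout \eqref{eq:square} of small $\cV$-categories, restriction induces an equivalence
$$
\PSh(P)\simeq\PSh(B)\times_{\PSh(A)}\PSh(C).
$$
\end{cor}

\begin{proof}
By Theorem~\ref{th:presheaves}(iii), the functors $(-)_!$ form a pushout square of presentable $\cV$-modules. This is also a pushout of presentable $\infty$-categories by \cite[Corollary~4.2.3.5]{HA}. Hence the right adjoints form a pullback square by \cite[Theorem~5.5.3.18]{HTT}.
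\end{proof}

For $\cV=\cS$ we have $\PSh(A)=\Fun(A^{\rm op},\cS)$, and the corollary is immediate. In this case
\begin{equation}\label{eq:kan}
(f_!X)(b)\simeq\int^{a\in A}B(b,fa)\times X(a).
\end{equation}
Under the equivalence $X(a')\simeq\int^aA(a',a)\times X(a)$, the unit $X\to f^*f_!X$ is induced by the maps $A(a',a)\to B(fa',fa)$.

\subsection{Pushout products}
Let $\cA$ be an $\infty$-category with pushouts, and let $S$ be an endofunctor of $\cA$ equipped with a natural transformation $\id\to S$. For a map $d\colon X\to Y$ in $\cA$, we denote by
$$
\widehat{S}(d)\colon Y\amalg_X SX\longrightarrow SY
$$
the map induced by the naturality square.

\begin{lem}\label{lm:leibniz}
Suppose that $S$ preserves pushouts. If $d'\colon X'\to Y'$ is a cobase change of $d\colon X\to Y$, then the induced square exhibits $\widehat{S}(d')$ as a cobase change of $\widehat{S}(d)$.
\end{lem}

\begin{proof}
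Let $Q$ and $Q'$ be the sources of $\widehat{S}(d)$ and $\widehat{S}(d')$. Since $Y'\simeq Y\amalg_XX'$, we have $Q'\simeq Y\amalg_XSX'\simeq Q\amalg_{SX}SX'$. Thus the left square in the diagram
$$
\begin{tikzcd}
SX \arrow[r] \arrow[d] & Q \arrow[r] \arrow[d] & SY \arrow[d] \\
SX' \arrow[r] & Q' \arrow[r] & SY'
\end{tikzcd}
$$
is a pushout. The outer rectangle is a pushout by the hypothesis on $S$, and therefore so is the right square.
\end{proof}

\section{Zigzags in a lax pullback}

In this section we construct free objects in a pullback of $\infty$-categories. We fix functors between cocomplete $\infty$-categories
$$
\cB\xrightarrow{\ f^*\ }\cA\xleftarrow{\ g^*\ }\cC
$$
which preserve sequential colimits and have left adjoints $f_!$ and $g_!$.

\subsection{The lax pullback}

\begin{defn}
The \emph{lax pullback} is the $\infty$-category $\cL=(\cA\downarrow f^*)\times_{\cA}(\cA\downarrow g^*)$. Its objects are triples $W=(X,M,N)$ in $\cA\times\cB\times\cC$ together with \emph{structure maps}
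$$
u\colon X\longrightarrow f^*M\qquad\text{and}\qquad v\colon X\longrightarrow g^*N.
$$
We identify $\cP=\cB\times_\cA\cC$ with the full subcategory of $\cL$ on the objects for which $u$ and $v$ are equivalences.
\end{defn}

By adjunction, $\cA\downarrow f^*$ is equivalent to $f_!\downarrow\cB$, and likewise for $g^*$. We may therefore also give the structure maps in the form $f_!X\to M$ and $g_!X\to N$. Since $f_!$ and $g_!$ preserve colimits, $\cL$ is cocomplete and its colimits are computed componentwise.

\begin{lem}\label{lm:maps}
For $W=(X,M,N)$ in $\cL$ and $Z=(X',M',N')$ in $\cP$, there is an equivalence
$$
\Map_\cL(W,Z)\simeq\Map(M,M')\times_{\Map(X,X')}\Map(N,N'),
$$
natural in $W$.
\end{lem}

\begin{proof}
The space of maps from $(X,M)$ to $(X',M')$ in $\cA\downarrow f^*$ is
$$
\Map(X,X')\times_{\Map(X,f^*M')}\Map(M,M').
$$
As $X'\to f^*M'$ is an equivalence, this is $\Map(M,M')$. The same holds for $g^*$, and mapping spaces in a pullback are pullbacks of mapping spaces.
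\end{proof}

\subsection{The zigzag}
Either structure map of an object of $\cL$ can be made invertible, at the price of changing the other one.

\begin{defn}
Let $W=(X,M,N)$ be an object of $\cL$. We define
$$
L_\cB W=(f^*M,\,M,\,N^+),\qquad N^+=N\amalg_{g_!X}g_!f^*M,
$$
with structure maps the identity of $f^*M$ and the canonical map $g_!f^*M\to N^+$. There is a morphism $W\to L_\cB W$, given in $\cA\downarrow f^*$ by the pair $(u,\id_M)$ and in $g_!\downarrow\cC$ by the pushout square defining $N^+$. Symmetrically, we define
$$
W\longrightarrow L_\cC W=(g^*N,\,M\amalg_{f_!X}f_!g^*N,\,N).
$$
\end{defn}

\begin{lem}\label{lm:local}
For every $Z$ in $\cP$, the morphisms $W\to L_\cB W$ and $W\to L_\cC W$ induce equivalences on $\Map_\cL(-,Z)$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $L_\cB$. By Lemma~\ref{lm:maps}, the map in question is obtained by taking the pullbacks of the rows of
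$$
\begin{tikzcd}
\Map(M,M') \arrow[r] \arrow[d, equal] & \Map(f^*M,X') \arrow[d] & \Map(N^+,N') \arrow[l] \arrow[d] \\
\Map(M,M') \arrow[r] & \Map(X,X') & \Map(N,N'). \arrow[l]
\end{tikzcd}
$$
Since $X'\simeq g^*N'$, the right square is the result of applying $\Map(-,N')$ to the pushout defining $N^+$. It is thus a pullback, and the claim follows.
\end{proof}

\begin{defn}\label{df:zigzag}
The \emph{zigzag} of an object $W_0$ of $\cL$ is the sequence $W_0\to W_1\to W_2\to\cdots$ in which $W_{n+1}=L_\cB W_n$ for even $n$ and $W_{n+1}=L_\cC W_n$ for odd $n$. We write $W_n=(X_n,M_n,N_n)$, with structure maps $u_n$ and $v_n$, and we denote the colimit by $W_\infty=(X_\infty,M_\infty,N_\infty)$.
\end{defn}

\begin{thm}\label{th:convergence}
The object $W_\infty$ belongs to $\cP$, and for every $Z$ in $\cP$ the map
$$
\Map_\cP(W_\infty,Z)\longrightarrow\Map_\cL(W_0,Z)
$$
is an equivalence.
\end{thm}

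\begin{proof}
The structure map $u_\infty$ is the composite
$$
\colim_nX_n\longrightarrow\colim_nf^*M_n\longrightarrow f^*\colim_nM_n.
$$
The second map is an equivalence because $f^*$ preserves sequential colimits. The first is the colimit of the maps $u_n$. These are equivalences for odd $n$, and the odd integers are cofinal. Hence $u_\infty$ is an equivalence. The same argument applies to $v_\infty$, using the positive even integers.

Finally, $\Map_\cL(W_\infty,Z)$ is the limit of the tower of spaces $\Map_\cL(W_n,Z)$, and all the maps in this tower are equivalences by Lemma~\ref{lm:local}.
\end{proof}

\section{Constructing the filtration}

We now fix a pushout \eqref{eq:square} of small $\cV$-categories and apply the previous section to $\cA=\PSh(A)$, $\cB=\PSh(B)$ and $\cC=\PSh(C)$. By Corollary~\ref{co:pullback} we have $\cP\simeq\PSh(P)$. The endofunctors
$$
T=f^*f_!\qquad\text{and}\qquad S=g^*g_!
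$$
of $\PSh(A)$ preserve colimits and receive unit maps from the identity. Since the roles of $B$ and $C$ are symmetric, it suffices to describe the maps into an object $y$ of $B$.

\begin{defn}\label{df:lambda}
Let $y$ be an object of $B$. We define maps $\lambda_n$ in $\PSh(A)$ by letting $\lambda_0$ be the map $\emptyset\to f^*h_y$ and setting
$$
\lambda_{n+1}=\begin{cases}\widehat{S}(\lambda_n)&\text{if $n$ is even,}\\ \widehat{T}(\lambda_n)&\text{if $n$ is odd.}\end{cases}
$$
We write $U_n$ for the target of $\lambda_n$, so that $U_0=f^*h_y$, $U_1=SU_0$, $U_2=TSU_0$, and so on.
\end{defn}

The enriched form of Theorem~\ref{thm:main} is the following statement.

\begin{thm}\label{thm:filtration}
Let $y$ be an object of $B$, and let $(X_n,M_n,N_n)$ be the zigzag of $(\emptyset,h_y,\emptyset)$. Then:
\begin{itemize}
\item[{\rm (i)}] For $x$ in $B$, the object $P(x,y)$ is the colimit of the sequence
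$$
B(x,y)=M_0(x)\longrightarrow M_2(x)\longrightarrow M_4(x)\longrightarrow\cdots,
$$
and $M_{n-2}(x)\to M_n(x)$ is a cobase change of $(f_!\lambda_{n-1})(x)$ for every even $n\geq 2$.
\item[{\rm (ii)}] For $x$ in $C$, the object $P(x,y)$ is the colimit of the sequence
$$
\emptyset=N_{-1}(x)\longrightarrow N_1(x)\longrightarrow N_3(x)\longrightarrow\cdots,
$$
and $N_{n-2}(x)\to N_n(x)$ is a cobase change of $(g_!\lambda_{n-1})(x)$ for every odd $n\geq 1$.
\end{itemize}
In {\rm (i)}, the map $B(x,y)\to P(x,y)$ is the one induced by the functor $B\to P$.
\end{thm}

\subsection{The layers}
Let $d_n\colon X_n\to X_{n+1}$ be the transition map of the zigzag. By construction, $d_n=u_n$ for even $n$ and $d_n=v_n$ for odd $n$.

\begin{prop}\label{pr:layers}
For every $n\geq 0$, the map $d_n$ is a cobase change of $\lambda_n$.
\end{prop}

\begin{proof}
We have $d_0=\lambda_0$. By Lemma~\ref{lm:leibniz} and induction, it suffices to show that $d_{n+1}$ is a cobase change of $\widehat{S}(d_n)$ for even $n$, and of $\widehat{T}(d_n)$ for odd $n$.

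Let $n$ be even. Then $v_n$ is an equivalence: for $n>0$ this holds by construction, and for $n=0$ it holds because $g^*$ preserves the initial object. Consider the diagram
$$
\begin{tikzcd}
X_n \arrow[r] \arrow[d, "d_n"'] & SX_n \arrow[r] \arrow[d] & g^*N_n \arrow[d] \\
X_{n+1} \arrow[r] & Q \arrow[r] \arrow[d, "\widehat{S}(d_n)"'] & Q' \arrow[d] \\
& SX_{n+1} \arrow[r] & g^*N_{n+1}
\end{tikzcd}
$$
in which $Q$ and $Q'$ are defined so that the two upper squares are pushouts. The rectangle formed by the two right squares is the image under $g^*$ of the pushout
$$
N_{n+1}=N_n\amalg_{g_!X_n}g_!X_{n+1}.
$$
Since $g^*$ preserves pushouts, the lower square is a pushout as well. The composite of the top row is the equivalence $v_n$, so the composite $X_{n+1}\to Q'$ of the middle row is an equivalence. Under this equivalence, the map $Q'\to g^*N_{n+1}$ becomes the composite $X_{n+1}\to SX_{n+1}\to g^*N_{n+1}$, which is $v_{n+1}=d_{n+1}$. Thus $d_{n+1}$ is a cobase change of $\widehat{S}(d_n)$.

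For odd $n$ the map $u_n$ is an equivalence, and the same argument applies with $f$ in place of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
By Theorem~\ref{th:convergence} and Lemma~\ref{lm:maps}, for every $Z=(X',M',N')$ in $\PSh(P)$ we have
$$
\Map(W_\infty,Z)\simeq\Map(h_y,M').
$$
Hence $W_\infty$ is the value at $h_y$ of the left adjoint to the restriction $\PSh(P)\to\PSh(B)$, and $M_0\to M_\infty$ is the unit. By Theorem~\ref{th:presheaves}(ii), $W_\infty$ is the presheaf represented by the image of $y$ in $P$, and the unit is the action of $B\to P$ on mapping objects. As evaluation preserves colimits, $P(x,y)$ is the colimit of the $M_n(x)$ for $x$ in $B$, and of the $N_n(x)$ for $x$ in $C$.

For even $n\geq 2$ we have $M_{n-2}=M_{n-1}$, and $M_{n-1}\to M_n$ is by definition a cobase change of $f_!d_{n-1}$. By Proposition~\ref{pr:layers}, it is therefore a cobase change of $f_!\lambda_{n-1}$. Likewise, for odd $n$ the map $N_{n-2}=N_{n-1}\to N_n$ is a cobase change of $g_!\lambda_{n-1}$. Evaluating at $x$ completes the proof.
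\end{proof}

\subsection{Spaces of words}
It remains to put the theorem in the form stated in the introduction. We take $\cV=\cS$, and we let $F_n(x,y)$ be $M_n(x)$ if $x$ is in $B$ and $N_n(x)$ if $x$ is in $C$.

\begin{prop}\label{pr:coend}
Let $n\geq 1$ be admissible. The map $(f_!\lambda_{n-1})(x)$, respectively $(g_!\lambda_{n-1})(x)$, is the map $w_n(x,y)$ of \eqref{eq:wn}. The induced map from its target to $P(x,y)$ sends a word to its composite.
\end{prop}

\begin{proof}
Let $d$ be a map of presheaves on $A$. By \eqref{eq:kan}, and because coends commute with pushouts,
$$
\widehat{S}(d)(a)\simeq\int^{a'}\bigl(A(a,a')\to C(ga,ga')\bigr)\pp d(a'),
$$
and similarly for $T$. The pushout product of spaces preserves colimits in each variable, so induction gives
$$
\lambda_{n-1}(a_1)\simeq\int^{a_2,\ldots,a_n}(\eta_1\pp\cdots\pp\eta_{n-1})\times K_n(a_n,y).
$$
One more application of \eqref{eq:kan} proves the first claim.

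For the second, let $e_m\colon U_m\to X_{m+1}$ be the map on targets provided by Proposition~\ref{pr:layers}. Then $e_0$ is the identity. For even $m$, the map $e_{m+1}$ is $S(e_m)$ followed by the restriction of the structure map $g_!X_{m+1}\to N_{m+1}$, and the description for odd $m$ is symmetric. Structure maps are compatible with the morphisms $W_{m+1}\to W_\infty$. The structure map $g_!X_\infty\to N_\infty$ of the representable presheaf $W_\infty$ is a counit, that is, the composition map
$$
\int^aC(c,ga)\times P(a,y)\longrightarrow P(c,y),
$$
and the same holds for $f$. By induction, the map $U_m(a)\to X_\infty(a)=P(a,y)$ sends a word to its composite. The map in the statement is obtained from this one, for $m=n-1$, by applying $f_!$ or $g_!$ and composing with the structure map once more.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Comparison with other descriptions of pushouts}

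We first show how the previously known formulas follow from the filtration. We then compare it with the description of amalgams by reduced words, and with pushouts of ordinary categories.

\subsection{Fully faithful functors and $\infty$-groupoids}
For $\cV=\cS$, the next statement is the main theorem of \cite{HRS}. Part (i) goes back to \cite{MW}, and appears in the enriched setting in \cite{GHe}.

\begin{cor}\label{co:ff}
Consider a pushout \eqref{eq:square} of $\cV$-categories in which $f$ is fully faithful. Let $b,b'$ be objects of $B$ and let $c$ be an object of $C$. Then:
\begin{itemize}
\item[{\rm (i)}] The functor $C\to P$ is fully faithful.
\item[{\rm (ii)}] We have $P(c,b)\simeq(g_!f^*h_b)(c)$ and $P(b,c)\simeq(f_!g^*h_c)(b)$.
\item[{\rm (iii)}] The object $P(b',b)$ is the pushout of
$$
B(b',b)\longleftarrow(f_!f^*h_b)(b')\longrightarrow(f_!g^*g_!f^*h_b)(b').
$$
\end{itemize}
\end{cor}

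\begin{proof}
The unit $\id\to T$ is an equivalence, so $\widehat{T}$ sends every map to an equivalence. Moreover, $\widehat{S}$ preserves equivalences. For a target object in $B$, it follows that $\lambda_n$ is an equivalence for $n\geq 2$, so the sequences of Theorem~\ref{thm:filtration} are constant from $M_2$ and $N_1$ on. This gives (iii) and the first formula in (ii). For a target object in $C$ the roles of $S$ and $T$ are exchanged, so that $\lambda_n$ is an equivalence for $n\geq 1$. This gives the remaining claims.
\end{proof}

\begin{rem}
If $A$, $B$ and $C$ are $\infty$-groupoids, the coend in \eqref{eq:wn} is a colimit over the space $A^n$, and the fibres of $w_n(x,y)$ are the joins of the fibres of the maps $\eta_i$. Theorem~\ref{thm:main} then becomes the description of the path spaces of a pushout given in \cite{Warn}.
\end{rem}

\subsection{Reduced words}
For the rest of this section we take $\cV=\cS$. The following definition is the analogue of the notion of unitary subsemigroup used by Howie~\cite{Howie}, and of the 3-for-2 condition of MacDonald and Scull~\cite{MS}.

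\begin{defn}\label{df:unitary}
A functor $f\colon A\to B$ is \emph{unitary} if it is faithful and a morphism $\beta\colon fa\to fa'$ lies in $A$ whenever its composite with some morphism of $A$, on either side, lies in $A$.
\end{defn}

Equivalently, the complements of the monomorphisms $A(a,a')\to B(fa,fa')$ form a subfunctor of $B(f-,f-)$ on $A^{\rm op}\times A$. Fully faithful functors are unitary, and so are faithful functors between $\infty$-groupoids.

Suppose that $f$ and $g$ are unitary, and let $D_i(a_i,a_{i+1})$ be the complement of $\eta_i$. We set $R_0(x,y)=K_0(x,y)$ if $0$ is admissible, and for admissible $n\geq 1$ we set
$$
R_n(x,y)=\int^{a_1,\ldots,a_n}K_0(x,a_1)\times D_1(a_1,a_2)\times\cdots\times D_{n-1}(a_{n-1},a_n)\times K_n(a_n,y).
$$
A \emph{reduced word of length $n$} from $x$ to $y$ is a point $(\varphi_0,\ldots,\varphi_n)$ of the integrand, or of $K_0(x,y)$ if $n=0$. Thus its \emph{inner letters} $\varphi_1,\ldots,\varphi_{n-1}$ do not lie in $A$, while $\varphi_0$ and $\varphi_n$ are arbitrary.

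\begin{thm}\label{th:normal}
Suppose that $f$ and $g$ are unitary. Then:
\begin{itemize}
\item[{\rm (i)}] Composition induces an equivalence $\coprod_nR_n(x,y)\simeq P(x,y)$, where $n$ runs over the admissible integers.
\item[{\rm (ii)}] Every morphism from $x$ to $y$ in $P$ is homotopic to the composite of a reduced word, whose length is uniquely determined.
\item[{\rm (iii)}] The functors $B\to P$ and $C\to P$ are faithful, and for all $a,a'$ in $A$ we have
$$
A(a,a')\simeq B(fa,fa')\times_{P(a,a')}C(ga,ga').
$$
\end{itemize}
\end{thm}

\begin{proof}
The map $\eta_1\pp\cdots\pp\eta_{n-1}$ is the inclusion of a summand with complement $D_1\times\cdots\times D_{n-1}$, naturally in all variables. Coends preserve coproducts, so $w_n(x,y)$ is a monomorphism with complement $R_n(x,y)$. Theorem~\ref{thm:main} now gives (i). Part (ii) follows, since every component of a coend contains a point of the integrand.

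Faithfulness is the case $n=0$ of (i). All four maps in the square of (iii) are then monomorphisms, so it remains to compare components. Suppose that $\beta\colon fa\to fa'$ and $\gamma\colon ga\to ga'$ become homotopic in $P$. If $\gamma$ did not lie in $A$, then $(\id,\gamma,\id)$ and $(\beta)$ would be reduced words from $fa$ to $fa'$ with different lengths and homotopic composites. Hence $\gamma\simeq g(\alpha)$ for some $\alpha$, and $\beta\simeq f(\alpha)$ because $B\to P$ is faithful.
\end{proof}

\subsection{Spaces of objects}
A pushout may contain equivalences that are not composites of equivalences of $B$ and $C$. For unitary functors, we now show that this is caused only by idempotents of $A$.

\begin{thm}\label{th:core}
Suppose that $f$ and $g$ are unitary and that $A$ is idempotent complete. Then the canonical map
$$
Q=B^\simeq\amalg_{A^\simeq}C^\simeq\longrightarrow P^\simeq
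$$
is an equivalence.
\end{thm}

\begin{proof}
The map is surjective on components, since every object of $P$ comes from $B$ or $C$. We show that it is faithful and full.

\emph{Step 1: faithfulness}. Let $\alpha$ be a morphism of $A$ such that $f(\alpha)$ is invertible. Its inverse lies in $A$ because $f$ is unitary, so $\alpha$ is invertible. The same holds for $g$. Now the functors $A^\simeq\to B^\simeq$ and $A^\simeq\to C^\simeq$ are faithful, hence unitary, and Theorem~\ref{th:normal} applies to $Q$. By what we have just seen, a reduced word for $Q$ is also a reduced word for $P$.

Let $x$ be an object of $B$; the case of $C$ is symmetric. The maps from $\Aut_B(x)$ to $\Aut_Q(x)$ and to $\Aut_P(x)$ are monomorphisms. Hence $\Aut_Q(x)\to\Aut_P(x)$ is an equivalence on identity components, and is injective on $\pi_0\Aut_B(x)$. Any other element of $\pi_0\Aut_Q(x)$ is represented by a reduced word of positive length, so it is not sent to the identity. Therefore $\Aut_Q(x)\to\Aut_P(x)$ is a monomorphism.

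\emph{Step 2: fullness}. Let $(\varphi_0,\ldots,\varphi_n)$ be a reduced word from $x$ to $y$ whose composite $\varphi$ is invertible in $P$. We show by induction on $n$ that $\varphi$ comes from $Q$. By symmetry we may assume that $x$ is in $B$. Represent the inverse by a reduced word $(\psi_0,\ldots,\psi_m)$ from $y$ to $x$. Then the word
$$
(\varphi_0,\ldots,\varphi_{n-1},\ \psi_0\varphi_n,\ \psi_1,\ldots,\psi_m)
$$
has composite $\id_x$. If the middle letter $\psi_0\varphi_n$ is inner, it must lie in $A$, since otherwise the word would be reduced of positive length. We can then compose it with its two neighbours, which gives a new middle letter. We repeat this for as long as the middle letter is inner. The result is a reduced word of length $|n-m|$ with composite $\id_x$, so $n=m$.

If $n=0$, then $\varphi_0$ and $\psi_0$ are mutually inverse in $B$, because $B\to P$ is faithful. Suppose that $n\geq 1$. The last step of the cancellation shows that $\psi_n\,f(\alpha)\,\varphi_0\simeq\id_x$ in $B$, for some morphism $\alpha$ of $A$. The first step of the cancellation for the opposite composite shows that $\varphi_0\psi_n$ lies in $A$. Thus $\rho=\psi_nf(\alpha)$ is a retraction of $\varphi_0\colon x\to fa_1$, and $\varphi_0\rho$ lies in $A$.

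This retraction determines a coherent idempotent on $fa_1$ \cite[Section~4.4.5]{HTT}. It lifts to a coherent idempotent on $a_1$, because $A(a_1,a_1)\to B(fa_1,fa_1)$ is a monomorphism of monoids whose image contains $\varphi_0\rho$. By hypothesis, the lift splits through a morphism $\iota\colon a\to a_1$ of $A$. By uniqueness of splittings there is an equivalence $\varepsilon\colon x\to fa$ in $B$ with $\varphi_0\simeq f(\iota)\varepsilon$. Then $\varphi\varepsilon^{-1}$ is the composite of the reduced word
$$
(\varphi_1g(\iota),\varphi_2,\ldots,\varphi_n)
$$
from $ga$ to $y$, which has length $n-1$. The induction hypothesis completes the proof.
\end{proof}

\begin{ex}
The hypothesis on $A$ cannot be omitted. Let $A$ be the category with one object and one non-identity morphism, which is idempotent, and let $B$ and $C$ both be its idempotent completion. Then $f$ and $g$ are fully faithful and $P\simeq B$. The space $P^\simeq$ has two components, whereas $Q$ has three.
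\end{ex}

\subsection{Pushouts of ordinary categories}
We finally consider a condition which involves only one side of the composition, and which controls the higher homotopy of $P$.

\begin{defn}\label{df:flat}
A functor $D\colon A\to\cS$ is \emph{ind-free} if it is a filtered colimit of coproducts of functors of the form $A(a,-)$. A functor $f\colon A\to B$ is \emph{flat} if:
\begin{itemize}
\item[{\rm (i)}] For every $b$ in $B$, the functor $B(b,f-)$ is ind-free.
\item[{\rm (ii)}] For every $a$ in $A$, the map $A(a,-)\to B(fa,f-)$ is the inclusion of a summand, whose complement $D_a$ is ind-free.
\end{itemize}
\end{defn}

\begin{ex}
An inclusion of monoids $A\subset B$ is flat if $B$ is free as a left $A$-set on a basis containing the unit. A faithful functor of $\infty$-groupoids is flat, since its fibres are sets and $B(b,f-)$ is the coproduct of the $A(a,-)$ indexed by the fibre over $b$.
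\end{ex}

\begin{thm}\label{th:flat}
Suppose that $f$ and $g$ are flat. Then $B\to P$ and $C\to P$ are faithful. If $B$ and $C$ have $k$-truncated mapping spaces for some $k\geq 0$, then so does $P$.
\end{thm}

\begin{proof}
Write $D\otimes X=\int^aD(a)\times X(a)$. If $D$ is ind-free, then $D\otimes-$ is a filtered colimit of coproducts of evaluation functors. It therefore preserves monomorphisms and $k$-truncated objects. By \eqref{eq:kan} and condition (i), the same is true of $f_!$, $g_!$, $T$ and $S$.

By condition (ii), we have $(TX)(a)\simeq X(a)\amalg(D_a\otimes X)$ naturally in $X$, and the unit is the inclusion of the first summand. For a map $d\colon X\to Y$, it follows that
$$
\widehat{T}(d)(a)\simeq\id_{Y(a)}\amalg(D_a\otimes d).
$$
Hence $\widehat{T}$ preserves monomorphisms, and so does $\widehat{S}$. Thus every $\lambda_n$ is a monomorphism, and consequently so is every $w_n(x,y)$. By Theorem~\ref{thm:main}, the space $P(x,y)$ is the disjoint union of the complements of the maps $w_n(x,y)$, together with $K_0(x,y)$ when $0$ is admissible. This proves faithfulness.

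Under the last hypothesis $U_0$ is $k$-truncated. Then so are all the $U_n$, and hence the targets of the maps $w_n(x,y)$. The complements above are unions of components of these targets.
\end{proof}

For $\infty$-groupoids, this recovers W\"arn's theorem on pushouts of $0$-truncated maps \cite[Section~5]{Warn}. A related result on classifying spaces of amalgams of monoids is due to Fiedorowicz~\cite{Fie}. Theorems~\ref{th:normal}, \ref{th:core} and~\ref{th:flat} together prove Theorem~\ref{thm:amalgams}.

\begin{cor}
Let $f\colon A\to B$ and $g\colon A\to C$ be functors of ordinary categories, with $f$ injective on objects.
\begin{itemize}
\item[{\rm (i)}] If $f$ and $g$ are flat, their ordinary pushout is also a pushout of $\infty$-categories.
\item[{\rm (ii)}] If $f$ and $g$ are unitary, the same conclusion holds if and only if all the spaces $R_n(x,y)$ are discrete.
\end{itemize}
\end{cor}

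\begin{proof}
Passing to homotopy categories is a left adjoint, so the homotopy category of $P$ is the pushout in the $(2,1)$-category of categories. Since $f$ is injective on objects, this is equivalent to the ordinary pushout. The conclusion therefore holds exactly when $P$ has discrete mapping spaces. Now apply Theorems~\ref{th:flat} and~\ref{th:normal}.
\end{proof}

\begin{ex}
The condition in (ii) is not automatic. Let $B$ be obtained from $A$ by adding an initial object $x$, and $C$ by adding a terminal object $y$. Then $P(x,y)\simeq R_1(x,y)$ is the classifying space of $A$, which can have any homotopy type.
\end{ex}

\section{An application to $\infty$-operads}

Theorem~\ref{th:convergence} asks only that $f^*$ and $g^*$ preserve sequential colimits, so it applies to algebras over $\infty$-operads.

Let $\cK$ be a presentably symmetric monoidal $\infty$-category and $O$ a small $\infty$-operad. The $\infty$-category $\Alg_O(\cK)$ is presentable, its sifted colimits are computed colourwise, and restriction along a map of $\infty$-operads has a left adjoint \cite[Sections~3.1.3 and~3.2.3]{HA}. The free algebra on a set-indexed family of objects $t_i$ of $\cK$, placed in colours $x_i$, has at a colour $y$ the value
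\begin{equation}\label{eq:free}
\coprod_{(n_i)}\Bigl(O\bigl((x_i^{n_i})_i;y\bigr)\otimes\bigotimes_it_i^{\otimes n_i}\Bigr)_{h\prod_i\Sigma_{n_i}}.
\end{equation}
Here $(n_i)$ runs over the finitely supported families of natural numbers, and $x_i^{n_i}$ stands for $n_i$ copies of $x_i$. Moreover, the functor $O\mapsto\Alg_O(\cK)$ sends pushouts to pullbacks. Indeed, the space of functors $[m]\to\Alg_O(\cK)$ is the space of maps of $\infty$-operads from $O$ to $\Fun([m],\cK)$.

Now let \eqref{eq:square} be a pushout of small $\infty$-operads, and let $x_1,\ldots,x_k$ be colours, each belonging to $B$ or to $C$. Let $\cK$ be the $\infty$-category of $\mathbb{N}^k$-graded spaces with the Day convolution, and let $t_i$ be a point placed in the degree of the $i$th basis vector. Let $M$ be the free $B$-algebra on those $t_i$ for which $x_i$ belongs to $B$, and let $N$ be the free $C$-algebra on the remaining ones. We write $\mathbf{1}$ for the degree $(1,\ldots,1)$.

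\begin{thm}\label{th:operads}
Let $(X_n,M_n,N_n)$ be the zigzag of $(\emptyset,M,N)$, where $\emptyset$ is the initial $A$-algebra. For all colours $b$ of $B$ and $c$ of $C$, there are equivalences
$$
P(x_1,\ldots,x_k;b)\simeq\colim_nM_n(b)_{\mathbf{1}}\qquad\text{and}\qquad P(x_1,\ldots,x_k;c)\simeq\colim_nN_n(c)_{\mathbf{1}}.
$$
\end{thm}

\begin{proof}
By Theorem~\ref{th:convergence} and Lemma~\ref{lm:maps}, the $P$-algebra $W_\infty$ corepresents the functor sending $(X',M',N')$ to $\Map(M,M')\times\Map(N,N')$. It is therefore the free $P$-algebra on $t_1,\ldots,t_k$. By \eqref{eq:free}, its value at a colour $y$ in degree $\mathbf{1}$ is $P(x_1,\ldots,x_k;y)$.
\end{proof}

Restriction of algebras does not preserve pushouts, so Proposition~\ref{pr:layers} is not available here, and we do not obtain a closed formula for the layers. The zigzag is nevertheless enough to extend Corollary~\ref{co:ff}(i). We call a map of $\infty$-operads \emph{fully faithful} if it induces equivalences on all spaces of operations. Statements of the following kind for strict operads appear in the work of Cisinski and Moerdijk~\cite{CM}.

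\begin{cor}
Fully faithful maps of $\infty$-operads are stable under cobase change.
\end{cor}

\begin{proof}
Suppose that $f$ is fully faithful. By \eqref{eq:free}, the unit $\id\to f^*f_!$ is an equivalence on free $A$-algebras. Every $A$-algebra is a geometric realization of free ones, and both functors preserve geometric realizations. Hence the unit is an equivalence.

Take all the $x_i$ in $C$, so that $M$ is the initial $B$-algebra. Then
$$
L_\cC(\emptyset,M,N)=(g^*N,\,f_!g^*N,\,N)
$$
already belongs to $\cP$. By Lemma~\ref{lm:local} it is the free $P$-algebra on $t_1,\ldots,t_k$, and its restriction to $C$ is $N$. Passing to degree $\mathbf{1}$ shows that $C(x_1,\ldots,x_k;c)\to P(x_1,\ldots,x_k;c)$ is an equivalence for every colour $c$ of $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S.~Barkan and J.~Steinebrunner. Segalification and the Boardman--Vogt tensor product. arXiv:2301.08650.

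\bibitem{BMo} S.~Ben-Moshe. Naturality of the $\infty$-categorical enriched Yoneda embedding. \emph{J. Pure Appl. Algebra}, 228, 2024.

\bibitem{BM} C.~Berger and I.~Moerdijk. On the homotopy theory of enriched categories. \emph{Q. J. Math.}, 64, 2013.

\bibitem{CM} D.-C.~Cisinski and I.~Moerdijk. Dendroidal sets and simplicial operads. \emph{J. Topol.}, 6, 2013.

\bibitem{Cohn} P.~M.~Cohn. On the free product of associative rings. \emph{Math. Z.}, 71, 1959.

\bibitem{Fie} Z.~Fiedorowicz. Classifying spaces of topological monoids and categories. \emph{Amer. J. Math.}, 106, 1984.

\bibitem{GH} D.~Gepner and R.~Haugseng. Enriched $\infty$-categories via non-symmetric $\infty$-operads. \emph{Adv. Math.}, 279, 2015.

\bibitem{GHe} D.~Gepner and H.~Heine. Colimits in oriented category theory. arXiv:2608.02592.

\bibitem{HORR} P.~Hackney, V.~Ozornova, E.~Riehl, and M.~Rovelli. Pushouts of Dwyer maps are $(\infty,1)$-categorical. \emph{Algebr. Geom. Topol.}, 24, 2024.

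\bibitem{HRS} P.~J.~Haine, M.~Ramzi, and J.~Steinebrunner. Fully faithful functors and pushouts of $\infty$-categories. arXiv:2503.03916.

\bibitem{Heine} H.~Heine. An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action. \emph{Adv. Math.}, 417, 2023.

\bibitem{Henry} S.~Henry. Rewriting and presentations of quasicategories. arXiv:2608.02529.

\bibitem{Hin1} V.~Hinich. Yoneda lemma for enriched $\infty$-categories. \emph{Adv. Math.}, 367, 2020.

\bibitem{Hin2} V.~Hinich. Colimits in enriched $\infty$-categories and Day convolution. \emph{Theory Appl. Categ.}, 39, 2023.

\bibitem{Howie} J.~M.~Howie. Embedding theorems with amalgamation for semigroups. \emph{Proc. London Math. Soc. (3)}, 12, 1962.

\bibitem{Kelly} G.~M.~Kelly. A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on. \emph{Bull. Austral. Math. Soc.}, 22, 1980.

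\bibitem{HTT} J.~Lurie. \emph{Higher Topos Theory}. Annals of Mathematics Studies 170. Princeton University Press, 2009.

\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem{MS} J.~MacDonald and L.~Scull. Amalgamations of categories. \emph{Canad. Math. Bull.}, 52, 2009.

\bibitem{MW} L.~Martini and S.~Wolf. Colimits and cocompletions in internal higher category theory. \emph{High. Struct.}, 8, 2024.

\bibitem{SS} S.~Schwede and B.~Shipley. Algebras and modules in monoidal model categories. \emph{Proc. London Math. Soc. (3)}, 80, 2000.

\bibitem{Warn} D.~W\"arn. Path spaces of pushouts. arXiv:2402.12339.

\end{thebibliography}

\end{document}
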